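\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Om}{\Omega}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\title[Critical Hessian Exterior Dirichlet Problems]{Optimal Boundary Regularity for Hessian Exterior Dirichlet Problems at the Critical Asymptotic Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
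The exterior Dirichlet problem for the $k$-Hessian equation with quadratic asymptotics is solvable down to a critical value of the asymptotic constant. We determine the regularity of the critical solution, for arbitrary smooth boundary data and any $k$-admissible asymptotic matrix. It is smooth in the interior and $C^{1,1/k}$ up to the boundary, and the exponent $1/k$ is optimal. It is never better than $C^{1,1/2}$, which corrects the endpoint case of a theorem of Bao and Jiang. These facts follow from a two-sided pointwise estimate for the Hessian, uniform in the asymptotic constant, which also gives the exact exponent at each singular boundary point. Once the problem has one smooth solution, the obstacle need only be strictly mean convex.
\end{abstract}

\maketitle

\noindent\textbf{Keywords.}
$k$-Hessian equation; exterior Dirichlet problem; critical asymptotic constant; optimal boundary regularity; weighted second derivative estimates.

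\medskip
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 35J60; Secondary 35J25, 35B45, 35B65.

\section{Introduction}\label{sec:intro}

Let $n\ge3$ and $2\le k\le n$, and let $D\subset\R^n$ be a smooth bounded domain whose exterior $\Om=\R^n\setminus\overline D$ is connected. For $\varphi\in C^\infty(\partial D)$ we consider
\begin{equation}\label{eq:problem}
\begin{cases}
\sigma_k(D^2u)=1&\text{in }\Om,\\
u=\varphi&\text{on }\partial D,
\end{cases}
\end{equation}
together with the condition at infinity
\begin{equation}\label{eq:asym}
u(x)=Q_c(x)+O(|x|^{2-n}),\qquad Q_c(x):=\tfrac12x^TAx+b\cdot x+c.
\end{equation}
Here $\sigma_j(M)$ is the $j$-th elementary symmetric function of the eigenvalues of $M$. We write $\Gamma_j=\{\sigma_1>0,\dots,\sigma_j>0\}$ for the G\aa rding cone, and $\cM_j$ for the cone of symmetric matrices, of size $n$ or $n-1$, with eigenvalues in $\Gamma_j$. A $C^2$ function is \emph{admissible} if its Hessian lies in $\cM_k$. It is a \emph{subsolution} if moreover $\sigma_k\ge1$. Solutions are always admissible. We fix $b\in\R^n$ and $A\in\cM_k$ with $\sigma_k(A)=1$, and set
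\[
\cE:=\{c\in\R:\ \text{\eqref{eq:problem}, \eqref{eq:asym} has a solution }u_c\in C^\infty(\overline\Om)\}.
\]

For the Monge--Amp\`ere equation, Caffarelli--Li \cite{CL} solved the exterior problem for large $c$, and Li--Lu \cite{LL} showed that viscosity solutions exist exactly when $c$ lies in a closed half-line. For $k<n$, viscosity solutions with large $c$ were constructed by Dai--Bao \cite{DB} and Bao--Li--Li \cite{BLL}, for convex $D$ and $A>0$. Li--Xiao \cite{LX} obtained solutions smooth up to the boundary, again for large $c$ and $A>0$, when $D$ is star-shaped and strictly $(k-1)$-convex. Bao--Jiang \cite[Proposition 5.6]{BJ} extended this to all admissible $A$. Smooth exterior solutions of Hessian quotient equations were then found by Liao--Bao \cite{LB} and Lei--Li \cite{LeL}.

Our starting point is the threshold theorem of Bao--Jiang \cite[Theorem 1.2]{BJ}. For $k<n$ and $D$ strictly star-shaped and strictly $(k-1)$-convex, it asserts that $\cE=[C^*,\infty)$ for some finite $C^*$. The assertion is correct for $c\ne C^*$, but it fails at the endpoint, already for a ball (Appendix~\ref{app}). The boundary estimate invoked in \cite[Lemma 6.4]{BJ} needs a fixed smooth subsolution that has boundary values $\varphi$ and lies below the solutions, and none is available as $c\downarrow C^*$. So the boundary regularity of the critical solution is left undetermined. Our first theorem settles it, for a larger class of domains.

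\begin{theorem}[Optimal regularity at the threshold]\label{thm:main}
Suppose that $\partial D$ has positive mean curvature and that $\cE\neq\emptyset$. Then there is $C^*\in\R$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\cE=(C^*,\infty)$. For $c<C^*$ there is no viscosity subsolution $w\in C^0(\overline\Om)$ with $w=\varphi$ on $\partial D$ and $w=Q_c+o(1)$ at infinity.
\item For $c=C^*$, problem \eqref{eq:problem}, \eqref{eq:asym} has a unique solution
\[
u_*=u_{C^*}\in C^\infty(\Om)\cap C^{1,1/k}_{\rm loc}(\overline\Om).
\]
The solutions $u_c$, $C^*\le c\le C^*+1$, form a bounded set in $C^{1,1/k}_{\rm loc}(\overline\Om)$.
\item $u_*\notin C^{1,\alpha}_{\rm loc}(\overline\Om)$ for $\alpha>1/2$. If $\varphi$ is constant, then $u_*\notin C^{1,\alpha}_{\rm loc}(\overline\Om)$ for $\alpha>1/k$.
\end{enumerate}
\end{theorem}

In (i), viscosity subsolution means that $D^2\phi\in\cM_k$ and $\sigma_k(D^2\phi)\ge1$ at every interior local maximum of $w-\phi$, for $\phi\in C^2$. If $D$ is strictly star-shaped and strictly $(k-1)$-convex, the hypotheses hold for all $\varphi$, $A$ and $b$, by the large-constant results of \cite{BJ,LX}.

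The singularities of $u_*$ can be described exactly. Let $\nu$ be the unit normal of $\partial D$ pointing into $\Om$, and let $K$ be the second fundamental form, positive for a ball. If $u=\varphi$ on $\partial D$, the tangential block of $D^2u$ on $\partial D$ is $\nabla^2\varphi+u_\nu K$, where $\nabla^2$ is the intrinsic Hessian. For admissible $u$ this block lies in $\cM_{k-1}$. For $\xi\in\partial D$ we therefore define
\begin{gather*}
t_0(\xi):=\inf\{t:\ \nabla^2\varphi(\xi)+tK(\xi)\in\cM_{k-1}\},\qquad
B_0:=\nabla^2\varphi+t_0K\in\partial\cM_{k-1},\\
\Pi(\xi,s):=\sigma_{k-1}\bigl(B_0(\xi)+sI\bigr),\qquad Y(\xi,s):=s\,\Pi(\xi,s).
\end{gather*}
Let $m(\xi)\in\{1,\dots,k-1\}$ be the order of vanishing of the polynomial $\Pi(\xi,\cdot)$ at $0$. All these objects depend only on $k$, $D$ and $\varphi$. Finally, put
\[
p_c:=\partial_\nu u_c-t_0\ge0\quad\text{on }\partial D.
\]

\begin{theorem}[The singular set and the exact exponent]\label{thm:exact}
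Under the hypotheses of Theorem~\ref{thm:main}, the compact set $\Sigma:=\{p_{C^*}=0\}$ is nonempty, and $u_*\in C^\infty(\overline\Om\setminus\Sigma)$. For $\xi\in\Sigma$, the quotient
\[
\frac{\partial_\nu u_*(\xi+y\nu(\xi))-\partial_\nu u_*(\xi)}{y^{1/(m(\xi)+1)}}
\]
stays between two positive constants as $y\downarrow0$. Moreover, $u_*\in C^{1,\alpha}_{\rm loc}(\overline\Om)$ if and only if $\alpha\le1/(1+\max_\Sigma m)$.
\end{theorem}

Both theorems rest on the following estimate, which determines the size of the Hessian near $\partial D$ from the Neumann data.

\begin{theorem}[Two-sided Hessian estimate]\label{thm:hessian}
Under the hypotheses of Theorem~\ref{thm:main}, there are $C,d_0>0$ such that, for $C^*\le c\le C^*+1$, $\xi\in\partial D$ and $0<y<d_0$,
\[
C^{-1}\le |D^2u_c(\xi+y\nu(\xi))|\;\Pi\bigl(\xi,\,p_c(\xi)+s(\xi,y)\bigr)\le C,
\]
where $s(\xi,y)$ is the positive root of $Y(\xi,s)=y$.
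\end{theorem}

The proofs cover $k=n$, but they are designed for $k<n$, where there is no convexity and no affine invariance. Let $d$ be the distance to $\partial D$, and let $P$ be, roughly, $u_\nu-t_0$. There are three steps.

First, we show that the tangential second derivatives exceed $B_0$ by at most $CP$, although the normal one is unbounded. We use a maximum principle with a singular weight in the normal direction, in which the test vector is allowed to vary. This idea goes back to Krylov's quasiderivatives \cite{Kr}; see also Zhou \cite{Zh} and Ivochkina--Trudinger--Wang \cite{ITW}. In those works the boundary is convex in the appropriate sense, while ours bends the opposite way. Dilations of the test vector then produce a term of the wrong sign. We replace them by a stretching along the top eigenvector of $D^2u$, whose cost is controlled by Lemma~\ref{lem:algebra}.

Second, we prove $|D^2u|\le CP/d$. The computation is of Pogorelov type, as in Chou--Wang \cite{CW}, and uses a weak Jacobi inequality; compare Shankar--Yuan \cite{SY}. The first two steps give a Harnack inequality for $P$.

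Third, the Harnack inequality produces a local subsolution in a box of height comparable to $Y(\xi,P)$. At that scale we run the boundary barrier argument of Caffarelli--Nirenberg--Spruck \cite{CNS} and Guan \cite{Gu}, and we feed the result back into the second step.

\begin{remark}
Mean convexity is used only to bound $t_0$, and hence $\partial_\nu u_c$, from below. We do not know whether the $C^{1,1/k}$ bound holds for a completely arbitrary smooth obstacle.
\end{remark}

Section~\ref{sec:prelim} contains algebraic facts and the known results that we use. Section~\ref{sec:set} identifies $\cE$ and gives interior bounds. The tangential estimates are proved in Section~\ref{sec:tangential} and the normal estimates in Section~\ref{sec:normal}. The three theorems are deduced in Section~\ref{sec:critical}.

\section{Preliminaries}\label{sec:prelim}

We assume $0\in D$. Constants $C$ depend only on $n,k,A,b,D,\varphi$ unless stated otherwise. We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ for $f\lesssim g\lesssim f$. Matrices carry the operator norm, and $M\cdot M'=\tr(MM')$.

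\subsection{Symmetric functions and the linearized operator}

Let $\lambda\in\Gamma_k$ with $\lambda_1\ge\dots\ge\lambda_n$ and $\sigma_k(\lambda)=1$. Write $(\lambda|i)$ and $(\lambda|ij)$ for $\lambda$ with the indicated entries deleted, and set
\[
F_i=\sigma_{k-1}(\lambda|i),\quad F_{ij}=\sigma_{k-2}(\lambda|ij)\ \ (i\ne j),\quad \cF=\sum_iF_i=(n-k+1)\sigma_{k-1}(\lambda).
\]
The following facts are standard \cite{CW,Wa}: $(\lambda|i)\in\Gamma_{k-1}$, $F_{ij}>0$, $\cF\gtrsim1$, $\lambda_1\gtrsim1$, and
\begin{gather}
0<F_1\le\dots\le F_n,\quad F_j-F_i=(\lambda_i-\lambda_j)F_{ij},\quad \sum_iF_i\lambda_i=k,\quad \lambda_1F_1\ge\frac kn,\label{eq:std1}\\
\lambda_2+\dots+\lambda_n>0,\quad |\lambda_j|\le n\lambda_k\ \ (j\ge k),\quad \sigma_{k-1}(\lambda)\ge\lambda_1\cdots\lambda_{k-1}.\label{eq:std2}
\end{gather}
If $|\lambda_j|\le\Theta$ for all $j\ge2$, then
\begin{equation}\label{eq:F1j}
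|F_j-\lambda_1F_{1j}|=|\sigma_{k-1}(\lambda|1j)|\le C\Theta F_{1j}\qquad(j\ge2).
\end{equation}
Indeed, $\sigma_{k-1}(\lambda|1j)=F_1-\lambda_jF_{1j}\ge-\Theta F_{1j}$, and the upper bound is the Newton--Maclaurin inequality for $(\lambda|1j)\in\Gamma_{k-2}$.

On the hyperplane $\mathcal X=\{X\in\R^n:\sum F_iX_i=0\}$ consider the quadratic form
\[
\cN(X):=-\sum_{i\ne j}F_{ij}X_iX_j.
\]
Part (i) of the next lemma is the Dikin ellipsoid property of hyperbolic polynomials \cite{Gul}.

\begin{lemma}[Stretching the largest eigenvalue]\label{lem:algebra}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|X|^2\le\sigma_1(\lambda)^2\cN(X)$ for $X\in\mathcal X$.
\item Suppose that $|\lambda_j|\le\Theta$ for $j\ge2$, where $\Theta\ge1$ and $\eps:=\Theta/\lambda_1\le1/2$. Then there are $\alpha_1=1$ and $\alpha_2,\dots,\alpha_n\ge-C\eps$ such that
\[
\sum_{j\ge2}F_j|\alpha_j|\le C\eps\cF,\qquad \sum_iF_i\alpha_i^2\le C\cF,\qquad
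\Bigl(\sum_iF_i\alpha_iX_i\Bigr)^2\le C\Theta\cF\,\cN(X)
\]
for all $X\in\mathcal X$. Also $F_1\le C\eps\cF$. Here $C=C(n,k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By G\aa rding's theorem \cite{Ga}, $\sigma_k(\lambda+tX)=\prod_l(1+t\mu_l)$ with real $\mu_l$. Since $\sum\mu_l=0$, we have $\cN(X)=\sum\mu_l^2$. If $t^2\cN(X)<1$, then $\lambda\pm tX\in\Gamma_k\subset\Gamma_2$, so $|\lambda\pm tX|\le\sigma_1(\lambda\pm tX)$. Adding the two inequalities gives $|tX|\le\sigma_1(\lambda)$.

(ii) Put $\kappa=\lambda_1F_1$. By \eqref{eq:std1}, $\kappa\le k+\Theta\cF\le C\Theta\cF$, so $F_1\le C\eps\cF$. If $\kappa\le2$, take $\alpha_j=0$ for $j\ge2$ and apply (i).

Let $\kappa>2$. Since $\kappa=1-\sigma_k(\lambda|1)$, \eqref{eq:std2} gives
\begin{equation}\label{eq:kappa}
\kappa\le C\lambda_2\cdots\lambda_{k-1}\lambda_k^2\le\frac{C\cF\lambda_k^2}{\lambda_1},\qquad
\frac{\sigma_{k-2}(\lambda)}{\sigma_{k-1}(\lambda)}\le\frac C{\lambda_k}.
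\end{equation}
Set $\gamma_j=\kappa\,\sigma_{k-2}(\lambda|j)/\sigma_{k-1}(\lambda)>0$. Then $\gamma_1\le F_1$, because $\lambda_1\sigma_{k-2}(\lambda|1)=\sigma_{k-1}(\lambda)-F_1$. By \eqref{eq:kappa},
\begin{equation}\label{eq:gamma}
\sum_j\gamma_j\le\frac{C\kappa}{\lambda_k}\le C\eps\cF,\qquad
\sum_j\frac{\gamma_j^2}{F_j}\le\frac{C\kappa^2}{\lambda_k^2F_1}=\frac{C\kappa\lambda_1}{\lambda_k^2}\le C\cF.
\end{equation}
Let $X^0=(1,0,\dots,0)-(F_1/\cF)(1,\dots,1)\in\mathcal X$. Using $\sum_{i\ne j}F_{ij}=(n-k+1)\sigma_{k-2}(\lambda|j)$ for fixed $j$, and $\sum F_iX_i=0$, we find for the associated bilinear form
\[
\lambda_1\cN(X,X^0)=(F_1+\gamma_1)X_1+\sum_{j\ge2}(F_j-\lambda_1F_{1j}+\gamma_j)X_j,\qquad
\lambda_1^2\cN(X^0)\le2\lambda_1\gamma_1\le2\kappa.
\]
For $j\ge2$ define
\[
F_j\alpha_j=\frac{F_1}{F_1+\gamma_1}\,(F_j-\lambda_1F_{1j}+\gamma_j).
\]
The Cauchy--Schwarz inequality for $\cN$ gives $(\sum F_i\alpha_iX_i)^2\le2\kappa\cN(X)$. Since $F_{1j}\le2F_j/\lambda_1$ by \eqref{eq:std1}, we get $|F_j-\lambda_1F_{1j}|\le C\eps F_j$ from \eqref{eq:F1j}. The other bounds now follow from \eqref{eq:gamma}.
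\end{proof}

Given a unit vector $\nu$, split a symmetric matrix $M$ into its block $B$ on $\nu^\perp$, its mixed column $q$, and the entry $M_{\nu\nu}$. With $\mathcal T(B)=\partial\sigma_{k-1}/\partial B$,
\begin{equation}\label{eq:block}
\sigma_k(M)=M_{\nu\nu}\sigma_{k-1}(B)+\sigma_k(B)-q^T\mathcal T(B)q.
\end{equation}
Moreover, $M\in\cM_k$ if and only if $B\in\cM_{k-1}$ and $\sigma_k(M)>0$. We write $B\succeq B'$ when $B-B'\in\overline\cM_{k-1}$. On $\overline\cM_{k-1}$, the function $\sigma_{k-1}$ is nondecreasing for this order.

For a solution $u$, let $F=(F^{ij})=(\partial\sigma_k/\partial M_{ij})(D^2u)$ and
\[
L=F^{ij}\partial_{ij},\qquad\langle X,X'\rangle_F=F^{ij}X_iX'_j,\qquad |X|_F^2=\langle X,X\rangle_F,\qquad F^{\nu\nu}=|\nu|_F^2=\sigma_{k-1}(B).
\]
We denote by $\lambda$ the eigenvalues of $D^2u$, and we compute at a point in an orthonormal eigenbasis $e_1,\dots,e_n$. By concavity of $\sigma_k^{1/k}$, every subsolution $w$ satisfies $Lw\ge k=Lu$. For a constant vector $Z$ we have $Lu_Z=0$. Hence the diagonal of $X=D^2u_Z$ lies in $\mathcal X$, and
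\begin{equation}\label{eq:twice}
Lu_{ZZ}=\cN(X_{11},\dots,X_{nn})+\sum_{i\ne j}F_{ij}X_{ij}^2.
\end{equation}

\subsection{Solvability, interior estimates, and far-field barriers}

Besides the comparison principle and the Evans--Krylov and Schauder estimates, we use the following results.

\begin{enumerate}[label=(\Alph*)]
\item\label{it:guan} (Guan \cite{Gu}.) If $V$ is a smooth bounded domain and $\underline u\in C^\infty(\overline V)$ is a subsolution, there is a unique solution $u\in C^\infty(\overline V)$ with $u=\underline u$ on $\partial V$. Its $C^l$ norms are bounded in terms of $V$ and of bounds for the derivatives of $\underline u$.

\item\label{it:cw} (Chou--Wang \cite[Sections 3 and 4]{CW}; see also \cite[Section 4]{Wa}.) The gradient of a smooth solution $u$ is bounded in the interior in terms of $\sup|u|$. If $w$ is admissible, $w>u$ in a bounded open set $V$, and $w=u$ on $\partial V$, then $(w-u)^4|D^2u|$ is bounded in $V$ in terms of $n$, $k$, $\operatorname{diam}V$ and the $C^1$ norms of $u$ and $w$.

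\item\label{it:max} (See \cite[Lemmas 2.4 and 2.5]{BJ}.) For $\mu>0$, the regularized maximum $M_\mu(u_1,u_2)$ of two smooth subsolutions is a smooth subsolution. It equals $\max\{u_1,u_2\}$ where $|u_1-u_2|\ge\mu$.
\end{enumerate}

Fix $\eps_A>0$ with $A-2\eps_AI\in\cM_k$.

\begin{lemma}[Estimates on large annuli]\label{lem:far}
Let $u$ be a smooth solution with $|u-Q_0|\le N$ in $\{R/2<|x|<5R\}$. If $R$ is large in terms of $N$, then all derivatives of $u$ on $\{2R\le|x|\le3R\}$ are bounded in terms of $N$, $R$ and the data.
\end{lemma}

\begin{proof}
The function $w=Q_0+\eps_A(|x|-R)(4R-|x|)-N-1$ is admissible. It is below $u$ for $|x|=R$ and $|x|=4R$, and above $u+1$ for $3R/2\le|x|\le7R/2$. Apply \ref{it:cw}.
\end{proof}

Following \cite{BJ}, let $L_A=G^{ij}\partial_{ij}$ be the linearized operator at $A$, and let $\rho(x)=(x^TG^{-1}x)^{1/2}$. Then $L_A\rho^{2-n}=0$, $L_A\rho^{-n}=2n\rho^{-n-2}$, and $L_A(w-Q_c)\ge0$ for every subsolution $w$. We need the barrier of \cite[Lemmas 2.2 and 6.5]{BJ}: for each $a>0$ there is $a'>0$ such that, for all large $R$,
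\begin{equation}\label{eq:farfield}
Q_c-aR^{n-2}\rho^{2-n}+a'R^{n-2}\rho^{-n}\quad\text{is a subsolution in }\{\rho\ge R\}.
\end{equation}
Indeed, in the Taylor expansion of $\sigma_k$ at $A$, the linear term $2na'R^{n-2}\rho^{-n-2}$ dominates the remainder $O(a^2R^{2n-4}\rho^{-2n})$.

\subsection{The least admissible normal derivative}

\begin{lemma}\label{lem:t0}
Let $\bar u\in C^\infty(\overline\Om)$ solve \eqref{eq:problem}, and put $\bar p=\partial_\nu\bar u-t_0$. The following hold with constants depending also on $\bar u$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|t_0|\le C$ and $\bar p\asymp1$.
\item There is $c_1>0$ such that $B_0+\theta K\succeq c_1(B_0+\theta I)$ whenever $0\le\theta\le\bar p$.
\item Each $\xi\in\partial D$ has a neighborhood of fixed size on which there is a smooth function $t\le t_0$ with $t(\xi)=t_0(\xi)$ and $\|t\|_{C^2}\le C$. In particular, $t_0$ and $B_0$ are Lipschitz.
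\end{enumerate}
\end{lemma}

\begin{proof}
The matrices $\bar B=B_0+\bar pK$ lie in a compact subset of $\cM_{k-1}$, so $\bar p\gtrsim1$. Since $\tr B_0\ge0$ and $\tr K>0$, we have $t_0\ge-C$. This proves (i). For (ii), put $s=\theta/\bar p$ and write
\[
B_0+\theta K-c_1(B_0+\theta I)=(1-s)(1-c_1)B_0+s\bigl(\bar B-c_1(B_0+\bar pI)\bigr).
\]
For (iii), take a supporting functional as in \cite{CNS}: a matrix $T\ge0$ with
\begin{equation}\label{eq:T}
\tr T=1,\qquad T\cdot B_0(\xi)=0,\qquad T\cdot B>0\ \text{ for all }B\in\cM_{k-1}.
\end{equation}
Then $T\cdot K=T\cdot\bar B/\bar p\gtrsim1$ at $\xi$. Keep $T$ constant in a smooth orthonormal frame, and set $t=-(T\cdot\nabla^2\varphi)/(T\cdot K)$.
\end{proof}

We call $t$ a \emph{support} of $t_0$ at $\xi$. Since
\[
\Pi(\xi,s)=\sum_{j=1}^{k-1}\binom{n-k+j}{j}\sigma_{k-1-j}(B_0(\xi))\,s^j
\]
has nonnegative continuous coefficients, for $s$ in a bounded subset of $[0,\infty)$ we have
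\begin{equation}\label{eq:Pi}
s^{k-1}\le\Pi(\xi,s)\le Cs,\qquad \Pi(\xi,2s)\le2^{k-1}\Pi(\xi,s),\qquad \Pi\le\partial_sY\le k\Pi.
\end{equation}

\section{The set of smooth constants}\label{sec:set}

From now on the hypotheses of Theorem~\ref{thm:main} are in force. Write $\Om_R=\Om\cap\{|x|<R\}$. The first lemma is a variant of \cite[Proposition 5.7]{BJ} that needs no supersolution.

\begin{lemma}\label{lem:criterion}
If a subsolution $\underline u\in C^\infty(\overline\Om)$ equals $\varphi$ on $\partial D$ and satisfies \eqref{eq:asym}, then $c\in\cE$.
\end{lemma}

\begin{proof}
We may assume that $\underline u$ is not a solution. Let $u^R$ be the solution in $\Om_R$ with boundary values $\underline u$, given by \ref{it:guan}. It increases with $R$. For large $R$, the strong maximum principle and the inequality $L_A(u^R-Q_c)\ge0$ give
\[
\underline u<u^R\le Q_c+C\rho^{2-n}\quad\text{in }\Om_R,
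\]
with $C$ independent of $R$. Fix a large $R_1$. For $R\ge3R_1$, Lemma~\ref{lem:far} bounds the derivatives of $u^R$ on $\{R_1-1\le|x|\le R_1\}$, and $u^R-\underline u\ge2\mu$ on $\{|x|=R_1\}$ for some $\mu>0$, uniformly in $R$. For a large fixed $N$, the subsolution
\[
M_\mu\bigl(\underline u,\ u^R+N(|x|^2-R_1^2)\bigr)
\]
equals $\underline u$ on $\Om_{R_1-1}$, has uniformly bounded derivatives, and agrees with $u^R$ on $\partial\Om_{R_1}$. By \ref{it:guan}, all derivatives of $u^R$ are bounded on $\overline\Om_{R_1}$. Let $R\to\infty$.
\end{proof}

\begin{proposition}\label{prop:open}
$\cE=(C^*,\infty)$ for some $C^*\in\R$.
\end{proposition}

\begin{proof}
Let $c'\in\cE$ and $c>c'$. For $a=2(c-c')$ and large $R$, the function in \eqref{eq:farfield} is strictly below $u_{c'}$ on $\{\rho=R\}$, and it exceeds $u_{c'}$ by $c-c'+o(1)$ at infinity. Gluing the two by \ref{it:max} and applying Lemma~\ref{lem:criterion} gives $c\in\cE$.

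Next, let $L$ be the linearized operator at $u_{c'}$. Solve $Lh=-1$ in some $\Om_R$, with $h=0$ on $\partial D$ and $h=2$ for $|x|=R$. For small $\eps>0$, the function $u_{c'}-\eps h$ is a subsolution in $\Om_R$. Then $M_{\eps/2}(u_{c'}-\eps h,\,u_{c'}-\eps)$ equals $\varphi$ on $\partial D$ and extends smoothly by $u_{c'}-\eps$ to $\Om$. Hence $c'-\eps\in\cE$.

Finally, convex combinations of solutions are subsolutions. So for fixed $\xi\in\partial D$ the function $c\mapsto\partial_\nu u_c(\xi)$ is concave. It is strictly increasing by the Hopf lemma, and it exceeds $t_0(\xi)$. Thus $\cE$ is bounded below, as was shown by another argument in \cite[Proposition 6.1]{BJ}.
\end{proof}

We fix $\bar u:=u_{C^*+2}$ in Lemma~\ref{lem:t0}. By comparison,
\begin{equation}\label{eq:mono}
0\le u_{c'}-u_c\le c'-c\qquad(C^*<c<c').
\end{equation}

\begin{lemma}[Uniform bounds]\label{lem:uniform}
The following hold uniformly for $C^*<c\le C^*+1$: $\bar u-u_c\gtrsim d$ near $\partial D$; $Du_c$ is bounded on bounded subsets of $\overline\Om$; and all derivatives of $u_c$ are bounded on compact subsets of $\Om$.
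\end{lemma}

\begin{proof}
We have $\bar u-u_c\ge\bar u-u_{C^*+1}$, which is positive in $\Om$ and has positive normal derivative on $\partial D$. On $\partial D$ we have $t_0<\partial_\nu u_c\le\partial_\nu\bar u$. On large spheres, $Du_c$ is bounded by \eqref{eq:mono} and Lemma~\ref{lem:far}. The maximum principle for first derivatives gives the gradient bound.

Choose $N$ with $Q_0-N<\varphi$ on $\partial D$. For $0<\theta<1$, the admissible function $w=(1-\theta)\bar u+\theta(Q_0-\eps_A|x|^2-N)$ is below $u_c$ near $\partial D$ and near infinity, uniformly in $c$. On a given compact subset of $\Om$, $w-u_c$ has a uniform positive lower bound once $\theta$ is small. Apply \ref{it:cw}.
\end{proof}

\section{Tangential second derivatives}\label{sec:tangential}

In this section and the next, $u=u_c$ with $C^*<c\le C^*+1$. All constants are independent of $c$.

We work in a collar $U=\{x\in\Om:d(x)<d_0\}$, with $d_0$ small. Let $\pi$ be the projection onto $\partial D$ and $\nu=Dd$. We write $(\xi,y)$ for the point $\xi+y\nu(\xi)$. Functions on $\partial D$, such as $\varphi$ and $t_0$, are extended to be constant along normals. \emph{Tangential} means orthogonal to $\nu$, and $B$ is the tangential block of $D^2u$.

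The fixed function $\bar u+d^2$ is a strict subsolution near $\partial D$. Hence, by Lemma~\ref{lem:uniform}, there is $c_0>0$ such that $\psi:=\bar u+d^2-u$ satisfies
\begin{equation}\label{eq:psi}
L\psi\ge c_0\cF,\qquad \psi\asymp d,\qquad |D\psi|\le C\quad\text{in }U.
\end{equation}
To localize our estimates later, we allow the weight to be perturbed. Call $\vartheta\in C^2(\overline U)$ an \emph{$\eps$-bump} if
\[
0\le\vartheta\le1,\qquad |D\vartheta|^2\le\eps\vartheta,\qquad |D^2\vartheta|\le\eps.
\]

\begin{lemma}[No interior contact]\label{lem:contact}
There are constants $\Lambda,H\ge1$, which do not change when $d_0$ is decreased, with the following property. Let $\omega=\psi+\vartheta$, where $\vartheta$ is a $(c_0/2)$-bump, and let $N\ge1$. Let the function $g$ and the symmetric matrix field $S$ be $C^2$ near $z\in U$, and suppose that at $z$
\[
0<g\le1,\quad -Lg\ge H\cF+\tfrac14|Dg|_F^2,\quad |S|\le N,\quad |LS|+\sum_iF_i|\partial_iS|^2\le-\tfrac N2Lg.
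\]
If the matrix
\[
\mathcal R:=S+N\Bigl(gI+\Lambda\frac{\nu\otimes\nu}{\omega}\Bigr)-D^2u
\]
is nonnegative near $z$, then it is positive definite at $z$.
\end{lemma}

\begin{proof}
Suppose that $\mathcal R(z)Z=0$ with $|Z|=1$. At $z$ we have $B\le2NI$, so $\lambda_2\le2N$. By \eqref{eq:std2}, $|\lambda_j|\le\Theta:=2nN$ for $j\ge2$. At $z$, put
\[
\eps=\frac{\Theta}{\lambda_1},\qquad r=\frac{\nu\cdot Z}{\omega},\qquad \zeta=rD\omega-(D^2d)Z,\qquad X=D^2u_Z,
\]
so that $|\zeta|\le C(1+|r|)$. We will choose vectors $a_1,\dots,a_n$ with
\begin{equation}\label{eq:a}
a_i\cdot\nu=\zeta_i,\qquad \sum_iF_i|a_i|^2\le C|\zeta|^2\cF.
\end{equation}
Extend $Z$ by $Z(x)=Z+\sum_i(x-z)_ia_i$. The function $\mathcal R(Z,Z)$ has a minimum at $z$, so $L[\mathcal R(Z,Z)]\ge0$ there.

Let $\theta=\nu\cdot Z(x)$. By \eqref{eq:a}, $\theta-r\omega$ vanishes at $z$ together with its gradient. Since $\theta^2/\omega=2r\theta-r^2\omega+(\theta-r\omega)^2/\omega$, we have $L(\theta^2/\omega)=2rL\theta-r^2L\omega$ at $z$. Here $L\omega\ge c_0\cF/2$, and
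\[
|L\theta|=\Bigl|Z\cdot L\nu+2\sum_iF_iD^2d(e_i,a_i)\Bigr|\le C\cF+C\sum_iF_i|a_i'|,
\]
where a prime denotes the tangential part. By the hypotheses and the Cauchy--Schwarz inequality,
\[
L[g|Z|^2]\le\tfrac34Lg+C\sum_iF_i|a_i|^2,\qquad L[S(Z,Z)]\le-\tfrac N2Lg+6N\sum_iF_i|a_i|^2.
\]
Therefore $J:=L[D^2u(Z,Z)](z)$ satisfies
\begin{equation}\label{eq:Jupper}
\frac JN\le-\frac H4\cF+C(1+r^2)\cF+\Lambda\Bigl(-\frac{c_0}2r^2\cF+C|r|\cF+C|r|\sum_iF_i|a_i'|\Bigr).
\end{equation}
On the other hand, by \eqref{eq:twice},
\begin{equation}\label{eq:J}
J=\cN(X_{11},\dots,X_{nn})+\sum_{i\ne j}F_{ij}X_{ij}^2+4\sum_iF_iX(e_i,a_i)+2\sum_iF_iD^2u(a_i,a_i).
\end{equation}
We distinguish two cases by means of a small constant $\eps_0$. The constants are fixed in the order $\eps_0$, $\Lambda$, $H$.

\smallskip
\emph{Case 1: $\eps\le\eps_0$.} We have $D^2u\ge\lambda_1e_1\otimes e_1-\Theta I$ and $B\le\Theta I$. Testing in the direction of $e_1'$ gives $|e_1'|^2=1-\nu_1^2\le2\eps$. Take the numbers $\alpha_i$ from Lemma~\ref{lem:algebra}. For small $\eps_0$ we have $\sum\alpha_i\nu_i^2\ge1/2$. For $j\ge2$, define
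\begin{gather*}
s=\frac{\zeta\cdot\nu}{\sum_i\alpha_i\nu_i^2},\qquad w_j=\frac{\zeta_j-s\alpha_j\nu_j}{\nu_1},\\
a_1=se_1-\sum_{j\ge2}w_je_j,\qquad a_j=w_je_1+s\alpha_je_j.
\end{gather*}
Then $a_i\cdot\nu=\zeta_i$ for all $i$, and $\sum F_jw_j^2\le C|\zeta|^2\cF$. Since $F_1\le F_j$, \eqref{eq:a} holds. Moreover,
\begin{equation}\label{eq:small}
\sum_iF_i|a_i'|\le\sqrt{F_1}\sqrt{F_1|a_1|^2}+\sum_{j\ge2}F_j\bigl(\sqrt{2\eps}\,|w_j|+|s\alpha_j|\bigr)\le C\sqrt\eps\,|\zeta|\cF.
\end{equation}
With this choice, \eqref{eq:J} gives
\begin{align*}
J\ge{}&\Bigl[\cN(X_{11},\dots,X_{nn})+4s\sum_iF_i\alpha_iX_{ii}+2s^2\sum_iF_i\alpha_i^2\lambda_i\Bigr]\\
&+\sum_{j\ge2}\Bigl[2F_{1j}X_{1j}^2+4(F_j-F_1)w_jX_{1j}+2(F_j\lambda_1+F_1\lambda_j)w_j^2\Bigr].
\end{align*}
The first bracket is at least $-C\Theta\cF s^2$, by Lemma~\ref{lem:algebra}. In the $j$-th bracket of the sum, minimize over $X_{1j}$ and use $F_j-F_1=(\lambda_1-\lambda_j)F_{1j}$. The minimum is $2(F_1\lambda_1+F_j\lambda_j)w_j^2\ge-2\Theta F_jw_j^2$. Hence $J\ge-CN(1+r^2)\cF$. For $\eps_0$ small, \eqref{eq:Jupper} and \eqref{eq:small} now give
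\[
0\le-\frac H4+C(1+r^2)+\Lambda\Bigl(-\frac{c_0}4r^2+C\Bigr).
\]
This is false if $\Lambda$, and then $H$, is large.

\smallskip
\emph{Case 2: $\eps>\eps_0$.} Now $|D^2u|\le CN$. The normal component of $\mathcal RZ=0$ reads $N\Lambda r=\nu\cdot(D^2u-S-NgI)Z$, so $|r|\le C$. Take
\[
a_i=(\zeta\cdot\nu)e_i+\sum_j\Xi_{ij}e_j,\qquad \Xi_{ij}=\zeta_i\nu_j-\nu_i\zeta_j.
\]
Then \eqref{eq:a} holds and $|a_i|\le C$. Since $\sum F_iX_{ii}=0$ and $\Xi$ is skew,
\[
4\sum_iF_iX(e_i,a_i)=2\sum_{i\ne j}(F_i-F_j)\Xi_{ij}X_{ij}\ge-\sum_{i\ne j}\Bigl(F_{ij}X_{ij}^2+(F_j-F_i)(\lambda_i-\lambda_j)\Xi_{ij}^2\Bigr).
\]
So $J\ge-CN\cF$, and \eqref{eq:Jupper} gives $H\le C\Lambda$. This is false for large $H$.
\end{proof}

We now fix $d_0$ so small that $(H/c_0)\psi\le1/2$ in $U$, and apply the lemma twice.

\begin{proposition}[Weighted semiconcavity]\label{prop:rough}
Let $\vartheta$ be a $(c_0/2)$-bump with $\lambda_1\vartheta\le N_0$ on $\partial D$. Then
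\[
D^2u\le C(1+N_0)\Bigl(I+\frac{\nu\otimes\nu}{d+\vartheta}\Bigr)\quad\text{in }U.
\]
\end{proposition}

\begin{proof}
Let $a=H/c_0$ and $g=1-a\psi-a^2\psi^2\in[1/4,1]$. Then
\[
-Lg\ge aL\psi+2a^2|D\psi|_F^2\ge H\cF+\tfrac12|Dg|_F^2.
\]
Let $N$ be the supremum, over points of $U$ and unit vectors $Z$, of
\[
\frac{D^2u(Z,Z)}{g+\Lambda(\nu\cdot Z)^2/(\psi+\vartheta)}.
\]
It is finite, and we may assume $N\ge1$. By Lemma~\ref{lem:contact} with $S=0$, it is not attained in $U$. On $\{d=d_0\}$ the quotient is bounded by Lemma~\ref{lem:uniform}. On $\partial D$ we have $|B|\le C$ by the gradient bound. Hence $D^2u\ge-CI$ there by \eqref{eq:std2}, and so $D^2u(Z,Z)\le C+2\lambda_1(\nu\cdot Z)^2$. This bounds the quotient by $C(1+N_0)$ at boundary points with $\vartheta>0$. Along a sequence tending to a boundary point with $\vartheta=0$, the quotient tends to zero unless the limit of $Z$ is tangential. In that case its upper limit is at most $4|B|$. Thus $N\le C(1+N_0)$.
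\end{proof}

Taking $\vartheta=0$ gives $B\le CI$ in $U$. By \eqref{eq:std1}, \eqref{eq:std2} and $\lambda_1F_1=1-\sigma_k(\lambda|1)$, it follows that
\begin{equation}\label{eq:semi}
|\lambda_j|\le C\ \ (j\ge2),\quad |B|\le C,\quad |u_{\nu\nu}-\lambda_1|\le C,\quad \lambda_1F_1\asymp1,\quad \sum_iF_i|\lambda_i|\lesssim\cF\lesssim\lambda_1.
\end{equation}
In particular, for any fixed smooth vector field $\tau$,
\begin{equation}\label{eq:field}
|L(\tau\cdot Du)|=\Bigl|L\tau\cdot Du+2\sum_iF_i\lambda_i\partial_i\tau_i\Bigr|\le C\cF.
\end{equation}
For a large constant $C_1$, define
\[
v:=u-\varphi-t_0d+\tfrac12C_1d^2,\qquad P:=v_\nu=u_\nu-t_0+C_1d.
\]
Then $P=p_c>0$ on $\partial D$, and
\begin{equation}\label{eq:P}
\lambda_1\le P_\nu\le C\lambda_1,\qquad d\lesssim P\le C,\qquad 0<v\le Pd\quad\text{in }U.
\end{equation}

The functions $v$ and $P$ are only Lipschitz in the tangential variables. \emph{Whenever we differentiate them at a point $z$, we replace $t_0$ by a support $t$ at $\pi(z)$.} The modified functions are smooth near $z$. They lie above the original ones and agree with them on the normal through $z$. With this convention, \eqref{eq:semi}--\eqref{eq:P} give
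\begin{equation}\label{eq:LP}
P_i=\lambda_i\nu_i+O(1),\qquad |LP|\le C\cF,\qquad |DP|_F^2\ge F_1P_\nu^2\gtrsim\lambda_1.
\end{equation}

\begin{proposition}[Tangential estimate]\label{prop:tangential}
Let $S=D^2\varphi+u_\nu D^2d$. Then $(D^2u-S)(\tau,\tau)\le CP$ in $U$ for every tangential unit vector $\tau$.
\end{proposition}

\begin{proof}
By \eqref{eq:semi} and \eqref{eq:field}, $|S|\le C$ and $|LS|+\sum F_i|\partial_iS|^2\le C\lambda_1$. Let $g=1-e^{-\beta P}$. By \eqref{eq:LP}, we can fix $\beta$ so large that, wherever $\beta P\le1$,
\[
-Lg\ge\tfrac12\beta^2e^{-\beta P}|DP|_F^2\ge H\cF+\lambda_1+\tfrac14|Dg|_F^2.
\]
Let $N$ be the supremum, over points of $U$ and unit vectors $Z$, of
\[
\frac{(D^2u-S)(Z,Z)}{g+\Lambda(\nu\cdot Z)^2/\psi}.
\]
The quotient tends to zero at $\partial D$, because there $g>0$, $\psi=0$, and the tangential block of $D^2u-S$ vanishes. Where $\beta P\ge1$ or $d=d_0$, it is bounded above by Proposition~\ref{prop:rough}. So if $N$ exceeds a fixed constant, it is attained at some $z\in U$ with $\beta P(z)<1$, and the hypotheses of Lemma~\ref{lem:contact} hold at $z$. Replacing $t_0$ by a support increases $g$ and so preserves the contact at $z$. This contradicts the lemma. Hence $N\le C$, and we conclude by $g\le\beta P$.
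\end{proof}

The tangential block of $D^2u-S$ is the intrinsic Hessian of $u-\varphi$ on the level surface of $d$. Since $d\lesssim P$, we obtain
\begin{equation}\label{eq:vtan}
\nabla^2v\le CP\,I\ \text{ on each surface }\{d=y\},\qquad D^2v(\tau,\tau)\le CP,\qquad B\le B_0+CP\,I.
\end{equation}

\begin{corollary}[Nondegeneracy]\label{cor:lower}
At $(\xi,y)\in U$ we have $\lambda_1\Pi(\xi,P)\gtrsim1$ and $y\lesssim Y(\xi,P)\lesssim P^2$.
\end{corollary}

\begin{proof}
By \eqref{eq:vtan} and \eqref{eq:Pi}, $\lambda_1^{-1}\lesssim F_1\le F^{\nu\nu}=\sigma_{k-1}(B)\lesssim\Pi(\xi,P)$. Hence $\partial_y[Y(\xi,P)]\gtrsim1$. Integrate in $y$.
\end{proof}

\section{Normal second derivatives}\label{sec:normal}

\begin{proposition}[Pogorelov type estimate]\label{prop:pogorelov}
There is a constant $\eps>0$ with the following property. If $\vartheta$ is an $\eps$-bump such that $\vartheta\le P^2$ in $U$ and $\lambda_1\vartheta\le N_0P$ on $\partial D$, then
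\[
\lambda_1\le C(1+N_0)\frac{P}{d+\vartheta}\quad\text{in }U.
\]
\end{proposition}

\begin{proof}
Put $\omega=d+\vartheta$ and $W=P\omega+\eps v$. Then $P\omega\le W\le2P\omega$, and $\omega\le CP^2$ by Corollary~\ref{cor:lower}. The function $\lambda_1\omega^2/W$, set equal to zero where $\omega=0$, is continuous on $\overline U$. Let $N$ be its maximum, attained at $z$. We must show $N\le C(1+N_0)$.

For $z\in\partial D$ this is the hypothesis. If $P(z)\ge\eps^2$, it follows from Proposition~\ref{prop:rough}. For small $\eps$ this covers $d(z)=d_0$. So assume that $z\in U$ and $P(z)<\eps^2$. Replace $t_0$ by a support, and replace $\lambda_1$ by $h=u_{11}$, where $e_1$ is the top eigenvector at $z$. Then $h\omega^2/W$ still has a local maximum at $z$. Until $\eps$ is fixed, constants do not depend on it.

By \eqref{eq:F1j} and \eqref{eq:semi}, $F_{1j}\gtrsim F_j/\lambda_1$ and $\lambda_1^{-2}\gtrsim F_1/\lambda_1$. So \eqref{eq:twice} and Lemma~\ref{lem:algebra}(i) give a constant $\gamma\in(0,1)$ with
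\[
Lh\ge\frac{h_1^2}{\sigma_1(\lambda)^2}+2\sum_{j\ge2}F_{1j}h_j^2\ge\gamma\frac{|Dh|_F^2}{h}.
\]
At $z$ we have $Dh/h=DW/W-2D\omega/\omega$, and hence
\[
0\ge L\log\frac{h\omega^2}{W}\ge(\gamma-1)\Bigl|\frac{DW}W-\frac{2D\omega}{\omega}\Bigr|_F^2+\frac{2L\omega}{\omega}-\frac{2|D\omega|_F^2}{\omega^2}-\frac{LW}W+\frac{|DW|_F^2}{W^2}.
\]
Multiply by $W$, expand $LW$, and put $\theta=2W/\omega-P\in[P,3P]$. This gives
\begin{equation}\label{eq:key}
\frac\gamma2\frac{|DW|_F^2}{W}\le-\theta L\omega+\eps Lv+\omega LP+2\langle DP,D\omega\rangle_F+CP\frac{|D\omega|_F^2}{\omega}.
\end{equation}

We estimate the right side. Write $E=1+\sqrt{F^{\nu\nu}\cF}$. By \eqref{eq:semi} and \eqref{eq:LP},
\[
|\langle DP,\nu\rangle_F|\le CE,\qquad |\langle DP,D\vartheta\rangle_F|\le C\cF|D\vartheta|\le C\sqrt\eps\,P\cF.
\]
Also $|\omega LP|\le C\eps^2P\cF$ and $|D\omega|_F^2\le2F^{\nu\nu}+2\eps\omega\cF$. So the last three terms of \eqref{eq:key} sum to at most
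\begin{equation}\label{eq:errors}
CE+C\sqrt\eps\,P\cF+C\frac P\omega F^{\nu\nu}.
\end{equation}
Next, use a frame adapted to $\nu$, with Greek indices tangential. Since $(D^2v)\nu=DP+O(1)$, \eqref{eq:P} and \eqref{eq:vtan} give
\begin{equation}\label{eq:Lv}
Lv=F^{\alpha\beta}v_{\alpha\beta}+2\langle(D^2v)\nu,\nu\rangle_F-F^{\nu\nu}v_{\nu\nu}\le CP\cF+CE-\lambda_1F^{\nu\nu}.
\end{equation}
Taylor expansion of $\bar u$ along the normals shows that $\psi=(\partial_\nu\bar u|_{\partial D}-t)\,d-v+d^2f$, with $f$ a fixed smooth function. Hence, at $z$, by \eqref{eq:psi},
\[
c_0\cF\le L\psi\le\bar p\,L\omega-Lv+CE+C\eps\cF.
\]
Since $\bar p\asymp1$ and $\theta\le3\eps^2$, we have $\eps/2\le\eps-\theta/\bar p\le\eps$ for small $\eps$. Together with \eqref{eq:Lv}, this yields
\[
-\theta L\omega+\eps Lv\le\Bigl(\eps-\frac\theta{\bar p}\Bigr)Lv-\frac{P\cF}{C}+CE
\le-\frac\eps2\lambda_1F^{\nu\nu}-\Bigl(\frac1C-C\eps\Bigr)P\cF+CE.
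\]
Add \eqref{eq:errors}, and fix $\eps$ so small that the total coefficient of $P\cF$ is negative. The term $C\sqrt{F^{\nu\nu}\cF}$ is then absorbed at the cost $CF^{\nu\nu}/P$, which is at most $CPF^{\nu\nu}/\omega$. We arrive at
\[
\frac\gamma2\frac{|DW|_F^2}{W}\le C+F^{\nu\nu}\Bigl(C\frac P\omega-\frac\eps2\lambda_1\Bigr).
\]
Since $\lambda_1\ge NP/\omega$, the bracket is negative unless $N\le C$. Finally, $W_\nu\ge P_\nu\omega\ge\lambda_1\omega$, so
\[
\frac{|DW|_F^2}{W}\ge\frac{F_1\lambda_1^2\omega^2}{W}\gtrsim N.
\]
Thus $N\le C$ in either case.
\end{proof}

The choice $\vartheta=0$ gives
\begin{equation}\label{eq:doubling}
P_\nu\le C\lambda_1\le CP/d\quad\text{in }U.
\end{equation}

\begin{corollary}[Harnack inequality]\label{cor:harnack}
In $U$ we have $v\asymp Pd$, and $|\tau\cdot D(u-\varphi)|\le CP\sqrt d$ for tangential unit vectors $\tau$. If $\xi,\xi'\in\partial D$ are at intrinsic distance $\ell$, then
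\[
P(\xi',y)\le Ce^{C\ell/\sqrt y}P(\xi,y).
\]
\end{corollary}

\begin{proof}
By \eqref{eq:doubling}, $P(\xi,y/2)\gtrsim P(\xi,y)$, so $v\asymp Pd$. By \eqref{eq:vtan}, at each point of $\{d=y\}$ the positive function $v$ is therefore touched from above by a smooth function with $\nabla^2\le a^2v\,I$, where $a=C/\sqrt y$.

Let $f(s)$, $s\ge0$, be the restriction of $v$ to a unit speed geodesic of this surface. The function $f(s)-f(0)e^{-as}$ vanishes at $0$ and has nonnegative lower limit at infinity. It cannot have a negative minimum, since there the touching function would have second derivative at least $a^2f(0)e^{-as}>a^2f(s)$. Hence $\log v$ is $a$-Lipschitz on $\{d=y\}$. Both remaining claims follow, because $t_0$ is Lipschitz and $d\lesssim P\sqrt d$.
\end{proof}

We can now build the local subsolution.

\begin{lemma}[Boundary estimate at the natural scale]\label{lem:boundary}
If $\eta>0$ is small enough, the following holds. Let $(\xi_0,y_0)\in U$ and $\delta=P(\xi_0,y_0)$ satisfy $y_0=\eta Y(\xi_0,\delta)$. Then
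\[
P(\xi_1)\gtrsim\delta,\qquad \lambda_1(\xi_1)\lesssim\delta/y_0\qquad\text{for all }\xi_1\in\partial D\text{ with }|\xi_1-\xi_0|\le\sqrt{y_0}.
\]
\end{lemma}

\begin{proof}
Constants in this proof do not depend on $\eta$. By \eqref{eq:Pi}, $\sqrt{y_0}\le C\sqrt\eta\,\delta$. So errors of size $O(\sqrt{y_0})$ are arbitrarily small multiples of $\delta$. Let $a=c_1/8$, with $c_1$ from Lemma~\ref{lem:t0}, and let
\[
V=\{x\in\Om:\ d<y_0,\ a|x-\xi_1|^2<4y_0\}.
\]
By Corollary~\ref{cor:harnack}, $P\le C\delta$ in $V$, and $v\ge4\delta'y_0$ on $\partial V\cap\{d=y_0\}$, where $\delta'=\delta/C$. We may assume $3\delta'\le\min\bar p$. Define
\[
\underline u=\varphi+\bigl(t_0(\xi_0)+\delta'\bigr)d+\frac{\delta'}{y_0}d^2-a\delta'|x-\xi_1|^2.
\]
For small $\eta$ we have $u-\underline u\ge v-3\delta'd+a\delta'|x-\xi_1|^2$ in $\overline V$. Hence
\begin{equation}\label{eq:bdry}
u-\underline u\ge0\ \text{ on }\partial V\cap\partial D,\qquad u-\underline u\ge\delta'y_0\ \text{ on }\partial V\setminus\partial D.
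\end{equation}

Consider $M=D^2\underline u-a\delta'I$ in a smooth orthonormal frame adapted to $\nu$. Its normal entry is at least $\delta'/y_0$, and all its other entries are bounded. For some $\theta\in[\delta',3\delta']$, its tangential block is
\[
B_0(\xi_0)+\theta K(\xi_0)-3a\delta'I+O(\sqrt{y_0})\ \succeq\ c_1\bigl(B_0(\xi_0)+\tfrac12\delta'I\bigr),
\]
by Lemma~\ref{lem:t0}(ii). So \eqref{eq:block} gives, for small $\eta$,
\[
\sigma_k(M)\ge\frac{Y(\xi_0,\delta)}{Cy_0}-C=\frac1{C\eta}-C\ge1,
\]
and $M\in\cM_k$. Therefore
\begin{equation}\label{eq:super}
L(u-\underline u)\le-a\delta'\cF\quad\text{in }V.
\end{equation}
By \eqref{eq:bdry}, $u\ge\underline u$ in $V$, with equality at $\xi_1$. It follows that $P(\xi_1)\ge\delta'-C\sqrt{y_0}\ge\delta'/2$.

Let $\tau$ be a tangential field of the frame, and let $f=\tau\cdot D(u-\varphi)$. Then $f=0$ on $\partial D$. In $V$ we have $|f|\le C\delta\sqrt{y_0}$ by Corollary~\ref{cor:harnack}, and $|Lf|\le C\cF$ by \eqref{eq:field}. Since $\delta'\ge\sqrt{y_0}$, \eqref{eq:bdry} and \eqref{eq:super} give $|f|\le C(u-\underline u)/\sqrt{y_0}$ in $V$. Taking normal derivatives at $\xi_1$, we see that the mixed column of $D^2u(\xi_1)$ satisfies $|q|\le C\delta/\sqrt{y_0}$.

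At $\xi_1$ we have $\delta'/2\le P\le\bar p$, so $B=B_0+PK\succeq c_1(B_0(\xi_0)+\frac14\delta'I)$. Hence
\[
\sigma_{k-1}(B)\gtrsim\Pi(\xi_0,\delta)\ge\frac{y_0}{\delta},\qquad
\delta\tr\mathcal T(B)\lesssim\mathcal T(B)\cdot B=(k-1)\sigma_{k-1}(B).
\]
Now \eqref{eq:block} gives $u_{\nu\nu}\le C/\sigma_{k-1}(B)+C|q|^2/\delta\le C\delta/y_0$. We conclude by \eqref{eq:semi}.
\end{proof}

\begin{proposition}\label{prop:upper}
At every $(\xi,y)\in U$ we have $\lambda_1\Pi(\xi,P)\asymp1$.
\end{proposition}

\begin{proof}
The lower bound is Corollary~\ref{cor:lower}. Fix $\eta$ as in Lemma~\ref{lem:boundary}, and so small that $\eta Y(\xi,P)<\min\{d_0/2,1/16\}$ throughout $U$. If $y\ge\eta Y(\xi,P(\xi,y))$, the upper bound follows from \eqref{eq:doubling}.

Otherwise, by continuity, there is $y_0\in(y,d_0/2)$ with $y_0=\eta Y(\xi,\delta)$, where $\delta=P(\xi,y_0)\ge P(\xi,y)$. Let $0\le\chi\le1$ be a smooth cutoff, supported in $\{|x|<1/2\}$ and equal to $1$ on $\{|x|\le1/4\}$. Put
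\[
\vartheta(x)=\eps'y_0\,\chi\Bigl(\frac{x-\xi}{\sqrt{y_0}}\Bigr)^2.
\]
On the support of $\vartheta$ we have $|\pi(x)-\xi|\le\sqrt{y_0}$, so $P\gtrsim\delta\gtrsim\sqrt{y_0}$ there by Lemma~\ref{lem:boundary}. Thus, for a small constant $\eps'$, the function $\vartheta$ is an $\eps$-bump with $\vartheta\le P^2$. The same lemma gives $\lambda_1\vartheta\le CP$ on $\partial D$. Since $y\le\sqrt{y_0}/4$, Proposition~\ref{prop:pogorelov} yields
\[
\lambda_1(\xi,y)\lesssim\frac{\delta}{y_0}\lesssim\frac1{\Pi(\xi,\delta)}\le\frac1{\Pi(\xi,P(\xi,y))}.\qedhere
\]
\end{proof}

\section{The critical solution}\label{sec:critical}

Proposition~\ref{prop:upper}, \eqref{eq:Pi} and \eqref{eq:P} give $\partial_y[Y(\xi,P)]\asymp1$. Hence
\begin{equation}\label{eq:ode}
Y(\xi,P(\xi,y))\asymp Y(\xi,p_c(\xi))+y.
\end{equation}
At a point where $\Pi(\xi,P)\gtrsim P^j$, we get $\Pi^{j+1}\gtrsim(P\,\Pi)^j\gtrsim y^j$. Thus
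\begin{equation}\label{eq:holder}
\Pi(\xi,P)\gtrsim P^j\quad\Longrightarrow\quad|D^2u_c|\lesssim d^{\frac1{j+1}-1}.
\end{equation}
A bound $|D^2u|\lesssim d^{\alpha-1}$ in $U$ implies a $C^\alpha$ bound for $Du$ near $\partial D$. To see this, join two points at distance $r$ by moving a distance $r$ along each normal and then across.

By \eqref{eq:Pi}, \eqref{eq:holder} applies everywhere with $j=k-1$. So the solutions $u_c$, $C^*<c\le C^*+1$, are bounded in $C^{1,1/k}_{\rm loc}(\overline\Om)$. By \eqref{eq:mono} and Lemma~\ref{lem:uniform}, as $c\downarrow C^*$ they converge to a solution
\[
u_*\in C^\infty(\Om)\cap C^{1,1/k}_{\rm loc}(\overline\Om)
\]
of \eqref{eq:problem}. The convergence is uniform on $\Om$, and it holds in $C^1_{\rm loc}(\overline\Om)$ and in $C^\infty_{\rm loc}(\Om)$. In particular, Proposition~\ref{prop:upper}, \eqref{eq:ode} and \eqref{eq:holder} remain true for $c=C^*$.

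Uniform convergence gives $u_*-Q_{C^*}\to0$ at infinity. We improve this as in \cite[Lemma 6.5]{BJ}. Comparison with \eqref{eq:farfield}, for $a=1$ and large $R$, gives $u_*\ge Q_{C^*}-C\rho^{2-n}$ near infinity. The inequality $L_A(u_*-Q_{C^*})\ge0$ gives $u_*\le Q_{C^*}+C\rho^{2-n}$. So $u_*$ satisfies \eqref{eq:asym}. It is unique by comparison.

\begin{proof}[Proof of Theorem~\ref{thm:hessian}]
For $\theta\ge1$ we have $\theta^2Y(\xi,s)\le Y(\xi,\theta s)\le\theta^kY(\xi,s)$. Hence \eqref{eq:ode} says that $P(\xi,y)\asymp p_c(\xi)+s(\xi,y)$. Insert this in Proposition~\ref{prop:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The function $p_{C^*}$ is continuous, and $p_c\ge p_{C^*}$. So near any point of $\partial D\setminus\Sigma$, Theorem~\ref{thm:hessian} bounds $D^2u_c$ uniformly in $c$. The local Evans--Krylov and Schauder estimates up to the boundary give $u_*\in C^\infty(\overline\Om\setminus\Sigma)$. If $\Sigma$ were empty, we would have $C^*\in\cE$, contrary to Proposition~\ref{prop:open}.

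For $\xi\in\Sigma$ and $c=C^*$, \eqref{eq:ode} shows that $P(\xi,y)$ is comparable to $y^{1/(m(\xi)+1)}$, with constants depending on $\xi$. Since
\[
\partial_\nu u_*(\xi,y)-\partial_\nu u_*(\xi,0)=P(\xi,y)-C_1y,
\]
the quotient in the theorem is bounded above and below. In particular $u_*\notin C^{1,\alpha}_{\rm loc}(\overline\Om)$ for $\alpha>1/(m_*+1)$, where $m_*=\max_\Sigma m$.

The coefficients of $\Pi$ are continuous and nonnegative. Therefore $\Pi(\xi,s)\gtrsim s^{m_*}$ for bounded $s$ and for $\xi$ in a neighborhood of $\Sigma$. For $\xi$ outside this neighborhood, $P\gtrsim1$. Thus \eqref{eq:holder} applies everywhere with $j=m_*$, and $u_*\in C^{1,1/(m_*+1)}_{\rm loc}(\overline\Om)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (ii) was proved above. Part (iii) follows from Theorem~\ref{thm:exact}: we always have $m\ge1$, and for constant $\varphi$ we have $t_0=0$, $B_0=0$ and $m\equiv k-1$.

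By Proposition~\ref{prop:open}, it remains to exclude a viscosity subsolution $w$ as in (i) with $c<C^*$. Choose $\theta\in(0,1)$ with $\theta c+(1-\theta)(C^*+2)=C^*$. For $c'>C^*$, the function $\theta w+(1-\theta)\bar u-u_{c'}$ is a viscosity subsolution of the linearized equation at $u_{c'}$. It vanishes on $\partial D$ and is negative near infinity. Hence
\[
w\le\phi:=\frac{u_{c'}-(1-\theta)\bar u}{\theta}\in C^\infty(\overline\Om),
\]
with equality on $\partial D$. Fix $\xi\in\Sigma$. As $c'\downarrow C^*$, $\phi_\nu(\xi)$ tends to $t_0(\xi)-\frac{1-\theta}\theta\bar p(\xi)$. So we can fix $c'$ with $\phi_\nu(\xi)<t_0(\xi)$.

Let $T$ be as in \eqref{eq:T}, kept constant in a smooth tangential frame and applied to tangential blocks. Since $T\cdot K(\xi)>0$, there are $a,r\in(0,1)$ such that
\[
T\cdot D^2\bigl(\phi+a|x-\xi|^2\bigr)<0<T\cdot D^2d\qquad\text{in }V:=\Om\cap\{|x-\xi|<r\}.
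\]
Put $\phi_\eps=\phi+a|x-\xi|^2-\eps\log d$. Then $w-\phi_\eps$ tends to $-\infty$ at $\partial D$ and is at most $-ar^2$ where $|x-\xi|=r$. For small $\eps>0$ it exceeds $-ar^2$ at some point near $\xi$, because $w$ is continuous. So it has a maximum inside $V$. At that point $D^2\phi_\eps\in\cM_k$, and therefore $T\cdot D^2\phi_\eps>0$. But
\[
T\cdot D^2\phi_\eps=T\cdot D^2\bigl(\phi+a|x-\xi|^2\bigr)-\frac\eps d\,T\cdot D^2d<0,
\]
a contradiction.
\end{proof}

\appendix

\section{The exterior of a ball}\label{app}

The loss of smoothness at the endpoint can be checked by hand. Let $D$ be the unit ball, $\varphi=0$, $b=0$, and $A=aI$ with $a>0$ and $\binom nka^k=1$. For $\mu\ge-1$, the function
\[
u(x)=a\int_1^{|x|}r\,(1+\mu r^{-n})^{1/k}\,dr
\]
solves \eqref{eq:problem}, \eqref{eq:asym}, with a constant $c(\mu)$ that is continuous and strictly increasing in $\mu$. For $\mu>-1$ it is smooth on $\overline\Om$. For $\mu=-1$ its radial derivative behaves like $a\,(n(r-1))^{1/k}$ as $r\downarrow1$. By uniqueness, $c(-1)\notin\cE$, although $c(-1)$ is a limit of points of $\cE$. In this example $C^*=c(-1)$, $\Sigma=\partial D$, and $u_*$ is exactly $C^{1,1/k}$.

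\end{document}
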